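\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\def\Z{{\mathbb Z}}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lemma}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Question}{Question}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}

\title{On saturated induced subgraphs of $H(n,3)$ with maximum degree $1$:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In this paper, we give a short proof of a theorem of Potechin and Tsang: if $U \subseteq \Z_3^n$ meets every line in some coordinate direction and induces a subgraph of the Hamming graph $H(n,3)$ with maximum degree at most $1$, then $|U| \le 3^{n-1}+81$. The original proof uses a SAT solver. Ours is self-contained and can be checked by hand. One further paragraph lowers the constant from $81$ to $42$.
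\end{abstract}

\section{Introduction}

Huang \cite{Huang19} proved that a set containing more than half of the vertices of the $n$-dimensional Boolean hypercube induces a subgraph with a vertex of degree at least $\sqrt n$. By an equivalence due to Gotsman and Linial \cite{GL92}, this settled the Sensitivity Conjecture of Nisan and Szegedy \cite{NS94}.

Hamming graphs over larger alphabets behave differently. Dong \cite{Dong21} found induced subgraphs of $H(n,k)$ which are larger than every independent set and have maximum degree at most $\lceil\sqrt n\rceil$. Tandya \cite{Tand22} lowered the degree to $1$ for $k \ge 3$, and Garc\'ia-Marco and Knauer \cite{GK22} did so independently for $k=3$. More recently, Asensio, Filmus, Garc\'ia-Marco, and Knauer \cite{AFGK25} constructed imbalanced partitions of Hamming graphs into parts of low degree, and Popova \cite{Pop26} determined the least average degree of an induced subgraph of $H(n,3)$ of each size.

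The largest independent sets of $H(n,3)$ have $3^{n-1}$ points. Potechin and Tsang \cite{PT26} studied the following question.

\begin{Question}
By how much can a subset of $\Z_3^n$ exceed $3^{n-1}$ points if each of its points has at most one neighbor in the subset?
\end{Question}

They showed that an excess of $18$ is possible for every $n \ge 6$, and they conjectured that the excess is bounded. Their examples are \emph{$i$-saturated} for some $i$, meaning that they meet every line $\{x, x+e_i, x-e_i\}$. Their main theorem confirms the conjecture for all such sets.

\subsection{Our Results}

We give a new proof of this theorem.

\begin{Thm}[{\cite[Theorem 1.3]{PT26}}]\label{main}
Let $U \subseteq \Z_3^n$ be $i$-saturated for some $i \in [n]$. If the subgraph of $H(n,3)$ induced by $U$ has maximum degree at most $1$, then $|U| \le 3^{n-1}+81$.
\end{Thm}

The same lemmas give a smaller constant.

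\begin{Thm}\label{improved}
Under the hypotheses of Theorem \ref{main}, $|U| \le 3^{n-1}+42$.
\end{Thm}

The only earlier proof we know is the one in \cite{PT26}. It uses a uniqueness theorem for a family of ``canonical sets'', a lemma verified by a SAT solver, and an induction which enlarges a canonical set one dimension at a time. Without the solver, that paper obtains the constant $729$, by classifying the relevant three-dimensional configurations and then checking eleven four-dimensional cases.

Our proof has two new ingredients. The first is a partial order on the coordinate directions, which takes the place of canonical sets. The second is a parity argument on an odd cycle in $K_5$, which shows that this order has no antichain of size $6$. The parity argument takes the place of the solver, and it needs just one four-dimensional configuration.

Several ideas come from \cite{PT26}: collapsing the saturated direction, the three planar patterns in Proposition \ref{squares}, and the count of extra points by canonical paths. Our Lemma \ref{spread} is a variant of their Lemma 5.14. Lemmas \ref{side} and \ref{hexagon} correspond to parts of their three-dimensional classification (Theorem 5.10), where a $6$-cycle is used in a similar way, and Lemma \ref{nobase} corresponds to one case of their Lemma 5.11. We prove everything that we use.

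\subsection{Organization}
Section \ref{sec:pre} restates the problem in terms of colorings. Section \ref{sec:order} introduces the order and relates its chains to canonical paths. Section \ref{sec:upper} finds a long chain and proves both theorems.

\section{Preliminaries}\label{sec:pre}

We write $\Z_3 = \{0,1,-1\}$ and call $1$ and $-1$ \emph{signs}. Two points of $\Z_3^n$ are adjacent in $H(n,3)$ if they differ in exactly one coordinate. The standard basis vectors are denoted by $e_i$, and the \emph{support} of a point is its set of nonzero coordinates.

Fix $U$ as in Theorem \ref{main}. We may assume that $n \ge 2$ and that $U$ is $1$-saturated. Put $m = n-1$. We regard the first coordinate as a color and number the remaining coordinates $1,\dots,m$.

\begin{Def}[Colors and extra points]
A point $x \in \Z_3^m$ \emph{has color} $a \in \Z_3$ if $(a,x) \in U$. If $a$ is the only color of $x$, we write $c(x) = a$. A point with two colors is an \emph{extra point}.
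\end{Def}

Every point has a color because $U$ is saturated, and no point has three because $U$ contains no triangle. Hence
\begin{equation}\label{size}
|U| = 3^{n-1} + \#\{\text{extra points}\}.
\end{equation}

\begin{Def}[Twins]
Two adjacent points of $\Z_3^m$ with a common color are \emph{twins}, and together they form a \emph{twin pair}. The \emph{direction} of the pair is the coordinate in which they differ.
\end{Def}

\begin{Prop}\label{rules}
A point with a twin has only one color and only one twin. Moreover, a point $z$ cannot have color $a$ in either of the following situations:
\begin{enumerate}
\item $z$ has two neighbors with color $a$.
\item $z$ lies outside a twin pair of color $a$ and is adjacent to one of its points.
\end{enumerate}
\end{Prop}

\begin{proof}
If $x$ and $y$ are twins of color $a$, then $(a,x)$ and $(a,y)$ are adjacent points of $U$, so neither has another neighbor in $U$. This gives the first assertion and item 2. In item 1, the point $(a,z)$ would have two neighbors in $U$.
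\end{proof}

In these two situations we say that $a$ is \emph{blocked} at $z$. Most of our deductions have the same form: if two colors are blocked at a point, then it has the third.

When an argument involves only a few coordinates, we list only those, and the others are $0$ unless stated otherwise. An expression such as $(\pm1,a,0)$ or $y \pm e_i$ stands for both of the points it describes.

\section{Ordering the directions}\label{sec:order}

\subsection{Definition of the order and its basic properties}

Fix an extra point. After translating $U$, we may assume that this point is the origin and that its colors are $1$ and $-1$. We remain free to negate any coordinate, or to negate all colors.

The two points of $U$ above the origin are adjacent, so no neighbor of the origin has color $1$ or $-1$. Thus $\pm e_i$ is a twin pair of color $0$ for every $i \in [m]$. For $i \ne j$, let $Q_{ij}$ be the $4$-cycle formed by the points $ae_i+be_j$, where $a$ and $b$ are signs.

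\begin{Prop}\label{squares}
Each point of $Q_{ij}$ has exactly one color, and on $Q_{ij}$ the function $c(x)$ is one of $\pm x_j$, $\pm x_i$, $\pm x_ix_j$.
\end{Prop}

\begin{proof}
The color $0$ is blocked on $Q_{ij}$ by the pair $\pm e_i$. Any three points of a $4$-cycle form a path, so each of the other two colors occurs at most twice. All four points need a color, so two of them have only the color $1$ and the other two have only the color $-1$. The six ways to do this are the six listed functions.
\end{proof}

\begin{Def}[The relation $\prec$]
We write $j \prec i$ if $c = \pm x_j$ on $Q_{ij}$. In this case $Q_{ij}$ consists of two twin pairs in direction $i$. If $c = \pm x_ix_j$ on $Q_{ij}$, we say that $i$ and $j$ are \emph{skew}.
\end{Def}

For $i \ne j$, exactly one of the following three patterns occurs, up to negating the colors. The columns are $x_i = 0,1,-1$, the rows are $x_j = 0,1,-1$, and $\ast$ is the extra point.
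\[
j \prec i:\
\begin{array}{|c|c|c|}\hline \ast&0&0\\ \hline 0&+&+\\ \hline 0&-&-\\ \hline\end{array}
\qquad
i \prec j:\
\begin{array}{|c|c|c|}\hline \ast&0&0\\ \hline 0&+&-\\ \hline 0&+&-\\ \hline\end{array}
\qquad
\text{skew}:\
\begin{array}{|c|c|c|}\hline \ast&0&0\\ \hline 0&+&-\\ \hline 0&-&+\\ \hline\end{array}
\]
Negating coordinates or colors does not change $\prec$. We put $L_i = \{j : j \prec i\}$.

\begin{Lemma}\label{spread}
Fix $i$, and negate coordinates so that $c = x_j$ on $Q_{ij}$ for every $j \in L_i$. If the support of $y$ is contained in $L_i$, then $y \pm e_i$ is a twin pair of color $\Sigma(y) = \sum_j y_j$.
\end{Lemma}

\begin{proof}
Call a point $y$ supported in $L_i$ \emph{good} if the conclusion holds for it. If $y$ has good neighbors with sums $\Sigma(y)+1$ and $\Sigma(y)-1$, then these two colors are blocked at both points $y \pm e_i$, so $y$ is good.

We use induction on the size of the support. Points with at most one nonzero coordinate are good by assumption. Let $y$ have at least two. If $y_j = 1$ and $y_k = -1$ for some $j$ and $k$, then $y-e_j$ and $y+e_k$ are good by induction, so $y$ is good. Otherwise all nonzero coordinates of $y$ are equal. Choose one of them. Setting it to $0$ gives a good point by induction, and negating it gives a good point by the case just treated. These two neighbors have sums $\Sigma(y) \pm 1$, so again $y$ is good.
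\end{proof}

\begin{Lemma}\label{order}
The relation $\prec$ is a strict partial order, and each $L_i$ is a chain. More precisely, for distinct $i,j,k$:
\begin{enumerate}
\item If $k \prec j$ and $j \prec i$, then $k \prec i$ and $c(e_i+e_k) = c(e_j+e_k)$.
\item If $j \prec i$ and $k \prec i$, then $j$ and $k$ are not skew.
\end{enumerate}
\end{Lemma}

\begin{proof}
For item 1, negate coordinates so that $c = x_j$ on $Q_{ij}$ and $c = x_k$ on $Q_{jk}$. Write points as $(x_i,x_j,x_k)$, and let $a$ be either sign. At both points $(\pm1,a,-a)$, the color $a$ is blocked by the pair $(\pm1,a,0)$ and the color $-a$ is blocked by the pair $(0,\pm1,-a)$. So $(\pm1,a,-a)$ is a twin pair of color $0$. This pair and $(\pm1,a,0)$ force $(\pm1,a,a)$ to be a twin pair of color $-a$. Hence $-a$ is blocked at $(\pm1,0,a)$, which means that $c = x_k$ on $Q_{ik}$. Thus $c$ is the same function of $x_k$ on $Q_{ik}$ and $Q_{jk}$, as required.

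For item 2, normalize as in Lemma \ref{spread}. For either sign $a$, the points $a(e_j+e_k) \pm e_i$ have color $2a = -a$. So their common neighbor $a(e_j+e_k)$, which lies in $Q_{jk}$, has color $a$. Two opposite points of $Q_{jk}$ therefore have different colors, which rules out $c = \pm x_jx_k$.
\end{proof}

The next lemma will restrict where comparable pairs can lie.

\begin{Lemma}\label{side}
Suppose that $k \prec j$ and that $i$ is skew to both $j$ and $k$. Let $s$ be the sign for which $c(se_i+e_k) = -c(e_j+e_k)$. Then each of the two points $se_i \pm e_k$ has a twin in direction $j$.
\end{Lemma}

\begin{proof}
Negating coordinates $k$, $i$, $j$ in turn as needed, we may assume that $c = -x_k$ on $Q_{jk}$, $c = x_ix_k$ on $Q_{ik}$, and $c = x_ix_j$ on $Q_{ij}$. Then $s=1$. Write points as $(x_i,x_j,x_k)$, and let $a$ be either sign.

The pair $(0,\pm1,a)$ blocks $-a$ at both points $(1,\pm1,a)$. The point $(1,a,a)$ has two neighbors of color $a$, namely $(1,a,0)$ and $(1,0,a)$, so it has color $0$. Now $(1,-a,a)$ has two neighbors of color $0$, namely $(1,1,1)$ and $(1,-1,-1)$, so it has color $a$. It is therefore the twin of $(1,0,a)$.
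\end{proof}

\subsection{Canonical paths}

\begin{Def}[Canonical paths and basins]
If $x \in \Z_3^m$ has a twin, let $\pi(x)$ be the third point on the line through $x$ and its twin. Otherwise let $\pi(x) = x$. The \emph{canonical path} of $x$ is the sequence $x, \pi(x), \pi^2(x), \dots$. The \emph{basin} of an extra point $p$ is the set $\{x : \pi^m(x) = p\}$.
\end{Def}

The map $\pi$ depends only on $U$, so distinct extra points have disjoint basins. Translations and negations do not change the size of a basin.

\begin{Lemma}\label{basin}
The basin of the extra point at the origin contains every point whose support is a chain.
\end{Lemma}

\begin{proof}
Suppose that the support of $x$ is a nonempty chain with greatest element $i$, and let $y$ be obtained from $x$ by setting $x_i$ to $0$. The support of $y$ lies in $L_i$, so $y \pm e_i$ is a twin pair by Lemma \ref{spread}. This pair contains $x$, so $\pi(x) = y$. After at most $m$ such steps we reach the origin, which has no twin and is fixed by $\pi$.
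\end{proof}

\section{Size upper bound}\label{sec:upper}

\subsection{Proof strategy}

By Lemma \ref{basin}, a chain of size $m-4$ gives a basin containing at least $1/81$ of all points. So it is enough to find such a chain at every extra point. We first show that an antichain has at most five elements. We then show that the directions outside a longest chain, together with the top of that chain, form an antichain. As before, the extra point under consideration is the origin.

\subsection{The antichain lemma}

\begin{Lemma}[Antichain lemma]\label{antichain}
No six directions are pairwise skew.
\end{Lemma}

For skew directions $i$ and $j$, define the sign $\epsilon_{ij}$ by $c = \epsilon_{ij}x_ix_j$ on $Q_{ij}$. Negating coordinate $i$ reverses the signs $\epsilon_{ij}$ for all $j$, which is the familiar switching operation on signed graphs \cite{Zas82}. Negating the colors reverses all of the signs.

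\begin{Def}[Positive triples]
A triple of pairwise skew directions is \emph{positive} if its three signs are $1$. For a sign $a$, a positive triple $\{i,j,k\}$ \emph{uses} the point $a(e_i+e_j)$ if $a(e_i+e_j-e_k)$ is the twin of this point.
\end{Def}

Since twins are unique, no point is used by two different triples.

\begin{Lemma}\label{hexagon}
Every positive triple $T$ satisfies one of the following:
\begin{enumerate}
\item There is a sign $a$ such that $T$ uses $a(e_i+e_j)$ for all three pairs $\{i,j\} \subset T$.
\item For some labeling $T = \{i,j,k\}$, the triple uses both points $\pm(e_i+e_j)$, and $e_i-e_j \pm e_k$ and $e_j-e_i\pm e_k$ are twin pairs of color $0$. We then call $\{i,j\}$ the \emph{base} of $T$.
\end{enumerate}
\end{Lemma}

\begin{proof}
For $k \in T$, put $h_k = e_i+e_j-e_k$, where $i$ and $j$ are the other two elements of $T$. If $T = \{1,2,3\}$, say, then
\[
h_1,\ -h_2,\ h_3,\ -h_1,\ h_2,\ -h_3
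\]
is a $6$-cycle. Each of its points $ah_k$ has two neighbors of color $-1$, namely $a(e_i-e_k)$ and $a(e_j-e_k)$, and it has the neighbor $a(e_i+e_j)$ of color $1$. So either $ah_k$ has color $1$ and is the twin of $a(e_i+e_j)$, or $c(ah_k) = 0$.

No two consecutive points of the cycle have color $1$, since each would have two twins. No three consecutive points have color $0$. Hence the points of color $1$ cut the cycle into arcs of lengths $2,2,2$ or of lengths $3,3$. In the first case they are $ah_1, ah_2, ah_3$ for some sign $a$, which is item 1. In the second case they are $\pm h_k$ for some $k$, and the other four points have color $0$, which is item 2.
\end{proof}

\begin{Lemma}\label{nobase}
Let $\{i,j,k\}$ be a positive triple with base $\{i,j\}$. If a fourth direction $l$ is skew to both $i$ and $j$, then $\epsilon_{il} \ne \epsilon_{jl}$.
\end{Lemma}

\begin{proof}
Suppose that $\epsilon_{il} = \epsilon_{jl}$. After negating coordinate $l$ if necessary, $\{i,j,l\}$ is positive. It uses neither of the points $\pm(e_i+e_j)$, because $\{i,j,k\}$ uses both. By Lemma \ref{hexagon} it has base $\{i,l\}$ or $\{j,l\}$, and by symmetry we may assume that the base is $\{j,l\}$.

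We work with points which have $x_j = 1$, written as $(x_i,x_k,x_l)$. Item 2 of Lemma \ref{hexagon}, applied to our two triples, gives four twin pairs:
\begin{align*}
P_1 &= \{(1,0,0),(1,-1,0)\} \text{ of color } 1, & P_2 &= \{(-1,\pm1,0)\} \text{ of color } 0,\\
P_3 &= \{(0,0,1),(-1,0,1)\} \text{ of color } 1, & P_4 &= \{(\pm1,0,-1)\} \text{ of color } 0.
\end{align*}
These force three more:
\begin{enumerate}
\item $P_2$ and $P_3$ force $P_5 = \{(-1,\pm1,1)\}$ to be a twin pair of color $-1$.
\item $P_2$ and $P_5$ force $P_6 = \{(-1,\pm1,-1)\}$ to be a twin pair of color $1$.
\item $P_4$ and $P_6$ force $P_7 = \{(1,\pm1,-1)\}$ to be a twin pair of color $-1$.
\end{enumerate}
At the point $(1,1,0)$, the pairs $P_1$, $P_2$, and $P_7$ now block all three colors, a contradiction.
\end{proof}

The diagram below records this proof. The columns, rows, and blocks give $x_i$, $x_k$, and $x_l$ in the order $0,1,-1$. The subscript $r$ marks the pair $P_r$, and the question mark is the point left without a color.
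\[
\begin{array}{|c|c|c|}\hline \phantom{+_0}&+_1&\phantom{+_0}\\ \hline &?&0_2\\ \hline &+_1&0_2\\ \hline\end{array}
\quad
\begin{array}{|c|c|c|}\hline +_3&\phantom{+_0}&+_3\\ \hline &&-_5\\ \hline &&-_5\\ \hline\end{array}
\quad
\begin{array}{|c|c|c|}\hline \phantom{+_0}&0_4&0_4\\ \hline &-_7&+_6\\ \hline &-_7&+_6\\ \hline\end{array}
\]

\begin{proof}[Proof of Lemma \ref{antichain}]
Suppose that six directions are pairwise skew, and call one of them $i$. Negate coordinates so that $\epsilon_{ij} = 1$ for each of the other five directions $j$. The signs among these five divide the edges of $K_5$ into two graphs. They cannot both be bipartite: two of the five vertices would lie on the same side of both bipartitions, and the edge joining them would belong to neither graph. So there is an odd cycle whose edges all have the same sign. Let $C$ be a shortest such cycle. After negating both the colors and coordinate $i$ if necessary, we may assume that its sign is $1$.

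For each edge $jk$ of $C$, the triple $\{i,j,k\}$ is positive. We use Lemma \ref{nobase} to show that it has no base.
\begin{enumerate}
\item Let $l \ne k$ be the other neighbor of $j$ on $C$. Then $\epsilon_{il} = \epsilon_{jl} = 1$, so $\{i,j\}$ is not a base. By symmetry, neither is $\{i,k\}$.
\item Let $l$ be the vertex of $C$ opposite the edge $jk$. If $C$ is a triangle, then $\epsilon_{jl} = \epsilon_{kl} = 1$. If $C$ is a pentagon, then $\epsilon_{jl} = \epsilon_{kl} = -1$, because a chord of sign $1$ would create a triangle of sign $1$. So $\{j,k\}$ is not a base.
\end{enumerate}
By Lemma \ref{hexagon}, each edge $jk$ of $C$ therefore has a sign $a_{jk}$ such that $\{i,j,k\}$ uses $a_{jk}(e_i+e_j)$ and $a_{jk}(e_i+e_k)$. No point is used twice, so $a_{jk} \ne a_{jl}$ for consecutive edges $jk$ and $jl$. Thus these signs alternate around an odd cycle, which is impossible.
\end{proof}

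\subsection{Finding a long chain}

\begin{Lemma}\label{chain}
Let $I$ be a longest chain and let $t$ be its greatest element. Then the elements of $([m] \setminus I) \cup \{t\}$ are pairwise skew. In particular, $|I| \ge m-4$.
\end{Lemma}

\begin{proof}
By Lemma \ref{order}, $L_t \cup \{t\}$ is a chain containing $I$, so it equals $I$. No direction lies above $t$, as it would extend $I$. Hence $t$ is skew to every direction outside $I$.

Suppose that $k \prec j$ for some $j,k \notin I$. Then $|I| \ge 2$, and we let $u$ be the second greatest element of $I$. We claim that $u$ is skew to both $k$ and $j$. Neither of them lies below $u$, since both are skew to $t$. If $u \prec k$, then replacing $t$ by $k$ and $j$ gives a longer chain. So $u$ is skew to $k$. Since $L_j$ is a chain containing $k$, it does not contain $u$, and the claim follows.

We now apply Lemma \ref{side} twice. With $k \prec j$ and the direction $u$, it gives a sign $s$ such that both points $se_u \pm e_k$ have twins in direction $j$. With $u \prec t$ and the direction $k$, it gives a sign $s'$ such that both points $s'e_k \pm e_u$ have twins in direction $t$. Then $se_u+s'e_k$ has two twins, a contradiction.

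This proves the first assertion. Lemma \ref{antichain} now gives $m - |I| + 1 \le 5$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{chain} and \ref{basin}, the basin of each extra point has at least $3^{m-4}$ points. The basins are disjoint subsets of $\Z_3^m$, so there are at most $3^4 = 81$ extra points. The theorem follows from \eqref{size}.
\end{proof}

\subsection{Improving the constant}

So far we have counted only the points supported in one chain. Counting a few other chains gives Theorem \ref{improved}.

\begin{proof}[Proof of Theorem \ref{improved}]
We show that every basin has at least $17 \cdot 3^{m-6}$ points, which suffices because $3^6/17 < 43$. Take $I$ and $t$ as in Lemma \ref{chain}. If $|I| \ge m-3$, the claim follows from Lemma \ref{basin}, so assume that $|I| = m-4$. Let $j \notin I$. Since $j$ is skew to $t$, every element of $I$ is either below $j$ or skew to $j$. Suppose that $k \prec l \prec t$ are all skew to $j$. Lemma \ref{order} gives $c(e_l+e_k) = c(e_t+e_k)$, so Lemma \ref{side} shows that a single point $se_j+e_k$ has twins in both directions $l$ and $t$, which is impossible. Hence $|L_j| \ge |I|-2 = m-6$, and at least $2\cdot 3^{m-6}$ points have as their support a chain with greatest element $j$. There are four choices of $j$, so by Lemma \ref{basin} the basin has at least $3^{m-4} + 4 \cdot 2 \cdot 3^{m-6} = 17 \cdot 3^{m-6}$ points.
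\end{proof}

\section{Conclusions and open problems}

We have shown that each extra point of a saturated set orders the coordinate directions, that all but at most four directions form a chain, and that this limits the number of extra points. By Theorem \ref{improved} and the examples in \cite{PT26}, the largest possible number of extra points lies between $18$ and $42$.

\begin{Question}
Does $|U| \le 3^{n-1}+18$ hold under the hypotheses of Theorem \ref{main}?
\end{Question}

Our argument needs saturation whenever it concludes that a point with two blocked colors has the third. It therefore does not settle the conjecture of Potechin and Tsang that $|U| \le 3^{n-1}+O(1)$ without this hypothesis.

\end{document}
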